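\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\ensuremath{\mathbf{PA}}}
\newcommand{\ACA}{\ensuremath{\mathbf{ACA_0}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathfrak{U}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Ultrafilters and Minimal Cofinal Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, in ZFC, that every countable model of Peano arithmetic has an elementary extension of cardinality $\aleph_1$ with no minimal cofinal extension.
\end{abstract}

\maketitle

\section{Introduction}
A persistent obstacle in the model theory of Peano arithmetic (\PA) is that many of its constructions build a type in countably many steps, and therefore apply only to countable models.  Minimal extensions are one of the oldest examples.  Recall that $N$ is a \emph{minimal cofinal extension} of $M$ if:
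\begin{itemize}
  \item $N$ is a proper elementary extension of $M$,
  \item Every element of $N$ is below some element of $M$,
  \item Whenever $M\preceq K\preceq N$, either $K=M$ or $K=N$.
\end{itemize}
Gaifman \cite{gaifman} showed that every model of \PA{} has a minimal \emph{end} extension, and Blass \cite{blass} showed that every \emph{countable} nonstandard model has a minimal cofinal extension.  Whether every nonstandard model has one is among the open problems listed by Kossak and Schmerl \cite[Chapter 12]{ks}.

This is really a question about ultrafilters: a minimal cofinal extension corresponds to an ultrafilter on the coded subsets of an interval which makes every coded function constant or one-to-one.  On the positive side, Wang \cite{wang} has transferred the theory of finite interstructure lattices from countable models to all models with a countably infinite interval $[0,a]$.  On the negative side, the closest result is due to Shelah \cite{shelah}, who answered a question of Enayat \cite{enayat} by finding a model whose standard system carries no minimal ultrafilter.  That excludes the ultrafilters which concentrate on the standard cut, but leaves those which live elsewhere in the model.

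In this paper we exclude all of them, and so answer the question negatively (Theorem \ref{main}).  We start from the method Towsner \cite{towsner} used to add an ultrafilter conservatively to \ACA{} (see also \cite{gitman}): an ultrafilter is replaced by approximations coded in the model, each large in a definable, partition regular sense, and one refinement of an approximation settles an entire coded sequence of questions.  We force with approximations of this kind to build extensions of a countable model which barely disturb its standard cut.  The generic objects are designed so that \emph{no} minimal ultrafilter over the countable model can remain minimal afterwards.  Since a minimal ultrafilter over the union of an $\omega_1$-chain has countable fragments which are minimal, this suffices, and there is no need to guess the fragments in advance.

\section{Models of Arithmetic with Ultrafilters}
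Unless we say otherwise, a model is a nonstandard model of \PA{} and an extension is elementary.  (Our general reference is \cite{ks}.)  We write $\N$ for the standard cut, and identify $a\in M$ with $\{x\mid x<a\}$.  Bounded sets, functions, sequences, and rationals coded in $M$ are identified with their codes, so they also make sense in any extension of $M$.  A coded sequence has value $0$ beyond its length.  We write $|A|$ for the size of $A$ in the sense of the model, and reserve the word \emph{finite} for sets of standard size.  Counting arguments and recursions involving coded objects take place inside the model.

If $G$ is an ultrafilter on the coded subsets of a coded set $\Omega$, then the formulas $\phi$ with $\{x\in\Omega\mid\phi(x)\}\in G$ form a complete type over $M$.  The Skolem closure $M(z)$ of a realization $z$ consists of the values $t(z)$ where $t\in M$ is a function on $\Omega$.  In particular, it is a cofinal extension of $M$.

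\begin{definition}
Let $a\in M$ be nonstandard.  A \emph{minimal ultrafilter on $a$ over $M$} is a non-principal ultrafilter $\U$ on the coded subsets of $a$ such that every coded function on $a$ is constant or one-to-one on some element of $\U$.
\end{definition}

\begin{lemma}
If $M$ has a minimal cofinal extension then there is a minimal ultrafilter over $M$.
\label{reduction}
\end{lemma}
\begin{proof}
Let $N$ be the extension, choose $c\in N\setminus M$ and $a\in M$ above $c$, and let $\U$ consist of those $A\subseteq a$ in $M$ with $c\in A$.  Let $f\in M$ be a function on $a$.  If $f(c)\in M$ then $f$ is constant on an element of $\U$.  Otherwise $M(f(c))=N$, so $c=t(f(c))$ for a function $t$ definable in $M$, and $f$ is one-to-one on $\{x<a\mid t(f(x))=x\}\in\U$.
\end{proof}

Minimal ultrafilters come in two kinds, which we will have to treat differently.

\begin{definition}
A \emph{gauge} on $a$ is a coded function $\gamma:a\rightarrow M$ such that $\{x\mid\gamma(x)<n\}$ is finite for every standard $n$.  A coded set $A\subseteq a$ is \emph{$\gamma$-sparse} if there is a standard $K\geq 1$ such that
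\[|\{x\in A\mid\gamma(x)<n\}|\leq Kn\quad\text{for all }n\in M.\]
An ultrafilter on $a$ is \emph{rapid} if it contains a $\gamma$-sparse set for each gauge $\gamma$, and is \emph{$D$-large} if all its elements have size greater than $D$.
\end{definition}

Note that a constant function with nonstandard value is a gauge, and that being a gauge and being $\gamma$-sparse are absolute between a model and its extensions.

\begin{lemma}
A minimal ultrafilter is either rapid or $D$-large for some nonstandard $D$.
\label{dichotomy}
\end{lemma}
\begin{proof}
Suppose $\U$ is not $D$-large for any nonstandard $D$, and let $\gamma$ be a gauge.  If $\gamma$ is one-to-one on $A\in\U$ then $A$ is $\gamma$-sparse.  If $\gamma$ has constant value $d$ on $A\in\U$ then $d$ is nonstandard, since $A$ is not finite.  We may then shrink $A$ within $\U$ so that $|A|\leq d$, which makes it $\gamma$-sparse.
\end{proof}

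Following Kirby and Paris \cite{kp}, $\N$ is \emph{strong} in $M$ if for each sequence $t\in M$ there is a nonstandard $d$ such that for all standard $s$, $t_s$ is either standard or greater than $d$.  All our extensions will satisfy a relative form of this property.

\begin{definition}
A coded sequence $l$ is \emph{limited} if $l_s$ is standard for every standard $s$.  A cofinal extension $N$ of $M$ is \emph{tight} if for each sequence $t\in N$ there are a limited $l\in M$ and a nonstandard $d\in M$ such that for every standard $s$, either $t_s\leq l_s$ or $t_s>d$.
\end{definition}

\begin{lemma}
Let $N$ be a tight extension of $M$.  Then:
\begin{enumerate}
  \item Every nonstandard element of $N$ is above a nonstandard element of $M$,
  \item Every limited sequence of $N$ is bounded on $\N$ by a limited sequence of $M$,
  \item $\N$ is strong in $N$,
  \item Every tight extension of $N$ is a tight extension of $M$.
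\end{enumerate}
Furthermore, the union of an elementary chain of tight extensions of $M$ is a tight extension of $M$.
\label{tight}
\end{lemma}
\begin{proof}
For (1), apply the definition to a constant sequence of nonstandard length.  Parts (2) and (3) are immediate, and (4) follows by applying (1) and (2) to the witnesses $d$ and $l$.  The last claim holds because each sequence in the union belongs to a member of the chain.
\end{proof}

We also need one fact from finite combinatorics.  It rests on the following case of Ziegler's $\Z_p$-Tucker lemma \cite{ziegler}, in the formulation of Meunier \cite{meunier}.  The proof in \cite{ziegler} is purely finitary, and can be carried out in \PA{}.

\begin{theorem}[Ziegler]
Let $r$ be prime and $V$ a nonempty finite set.  Suppose $(\lambda_1,\lambda_2)$ maps the nonempty partial functions from $V$ to $\Z_r$ into $\Z_r\times\{1,\ldots,m\}$, and that:
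\begin{enumerate}
  \item $\lambda_1(X+s)=\lambda_1(X)+s$ and $\lambda_2(X+s)=\lambda_2(X)$ for all $s\in\Z_r$,
  \item If $X\subseteq Y$ and $\lambda_2(X)=\lambda_2(Y)$ then $\lambda_1(X)=\lambda_1(Y)$.
\end{enumerate}
Then $m\geq|V|$.
\label{tucker}
\end{theorem}

For $n\geq 1$, let $r(n)$ be the least prime $r$ for which there is a $Q\subseteq\Z_r$ such that every subset of $\Z_r$ of size at most $n$ has one translate contained in $Q$ and one disjoint from $Q$.  Such a prime exists: a nonempty set of size at most $n$ has at least $r/n^2$ pairwise disjoint translates, so a random $Q$ fails with probability at most $2r^n(1-2^{-n})^{r/n^2}$.  We set $R(n)=n\cdot r(n)$.

\begin{definition}
A family $H$ of subsets of $V$ is \emph{$n$-splitting} if there are $H'\subseteq H$ and $C\subseteq V$, both of size at most $R(n)$, such that every $F\subseteq V\setminus C$ with $|F|\leq n$ is contained in some element of $H'$ and disjoint from some element of $H'$.
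\end{definition}

The essential feature of the next lemma is that $R(n)$ does not depend on $V$.

\begin{lemma}
\PA{} proves that whenever $n\geq 1$ and the subsets of a coded set $V$ are colored with $n$ colors, some color class is $n$-splitting.
\label{splitting}
\end{lemma}
\begin{proof}
Let $r=r(n)$, let $Q$ be as above, and let $q=n(r-1)$.  If $|V|\leq q$ we may take $C=V$, so assume $|V|>q$.  Give a total function $h:V\rightarrow\Z_r$ the color of $h^{-1}(Q)$.  Call a partial function $X$ \emph{long} if $|V\setminus\dom X|\leq q$.  For long $X$, let $S_c(X)$ be the set of $s\in\Z_r$ such that $X-s$ extends to a total function of color $c$.

Suppose that $S_c(X)$ is never all of $\Z_r$.  When $X$ is nonempty and not long, let $\lambda_2(X)=|\dom X|$ and let $\lambda_1(X)$ be the value of $X$ at the least point of its domain.  When $X$ is long, take the least $c$ with $S_c(X)\neq\emptyset$, let $\lambda_2(X)$ be the pair $(c,|S_c(X)|)$, and let $\lambda_1(X)$ be the average of $S_c(X)$ in the field $\Z_r$.  Since $S_c(X+s)=S_c(X)+s$, the first hypothesis of Theorem \ref{tucker} holds.  The second holds because $X\subseteq Y$ implies $S_c(Y)\subseteq S_c(X)$.  But $\lambda_2$ takes at most $(|V|-q-1)+q<|V|$ values, a contradiction.

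So there are a color $c$ and a long $X$ such that each $X-s$ extends to some $h_s$ of color $c$.  By the choice of $Q$, we may take $H'=\{h_s^{-1}(Q)\mid s\in\Z_r\}$ and $C=V\setminus\dom X$.
\end{proof}

\section{Forcing}
Throughout this section, $M$ is a countable model in which $\N$ is strong, and $a\in M$ is nonstandard.  All gauges are on $a$.

We use three notions of forcing, all of the same shape.  Conditions are elements of $M$, and each condition $p$ determines a nonempty coded subset $[p]$ of a fixed coded set $\Omega$, which shrinks as $p$ is extended.  A generic filter is one meeting the countably many dense sets which arise in the proof.  We say $p$ \emph{decides} a coded $E\subseteq\Omega$ if $[p]\subseteq E$ or $[p]\cap E=\emptyset$.  If every $E$ is decided by a dense set of conditions then a generic filter yields an ultrafilter, and hence a countable extension $M(z)$.

Let $(t_s)_{s<j}$ be a coded sequence of functions on $\Omega$, with $j$ nonstandard.  We say $p$ \emph{bounds} this sequence if there are a limited $l$ and a nonstandard $d$ such that for all standard $s$ and all $z\in[p]$, either $t_s(z)\leq l_s$ or $t_s(z)>d$.  If every such sequence is bounded by a dense set of conditions then $M(z)$ is tight.

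The first two notions are arithmetic versions of forcing with normed trees, as in \cite{rs}.  Covering norms, and the device of lowering a norm to protect a promise, are familiar from that setting.

\begin{definition}
A \emph{submeasure} on a coded set $S$ is a coded, monotone, subadditive function $\nu$ from subsets of $S$ to non-negative rationals with $\nu(\emptyset)=0$.  Its \emph{total} is $\|\nu\|=\nu(S)$.  To \emph{delete} $H_0\subseteq S$ is to replace $\nu$ by $H\mapsto\nu(H\setminus H_0)$; this lowers the total by at most $\nu(H_0)$.

Let $\Omega=\prod_{m<e}\Omega_m$.  A \emph{node} is an initial segment of an element of $\Omega$, and its \emph{level} $|\eta|$ is its length.  A \emph{system} $\nu$ is a coded assignment, to each node $\eta$ of level $m<e$, of a submeasure $\nu_\eta$ on $\Omega_m$ with positive total.  We order systems pointwise, and define
\[[\nu]_\eta=\{z\in\Omega\mid z\supseteq\eta\text{ and }\nu_{z\upharpoonright m}(\{z_m\})>0\text{ whenever }|\eta|\leq m<e\}.\]
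We write $[\nu]$ for $[\nu]_\emptyset$.  By subadditivity, all these sets are nonempty.
\end{definition}

\begin{definition}
Let $\nu$ be a system and let $u$ be a coded function from nodes to non-negative rationals.  We define when $E\subseteq\Omega$ is \emph{$u$-small at $\eta$} by downward recursion:
\begin{enumerate}
  \item If $|\eta|=e$, this means $\eta\not\in E$,
  \item If $|\eta|<e$, this means $\nu_\eta(\{w\mid E\text{ is not $u$-small at }\eta^\frown w\})\leq u(\eta)$.
\end{enumerate}
\end{definition}

Smallness is preserved when $E$ or $\nu$ decreases and when $u$ increases.

\begin{lemma}
If each $E_i$ in a coded family is $u_i$-small at $\eta$ then $\bigcup_iE_i$ is $\sum_iu_i$-small at $\eta$.  Moreover, suppose $u(\xi)<\|\nu_\xi\|$ for all $\xi\supseteq\eta$ of level less than $e$.  Then:
\begin{enumerate}
  \item $\Omega$ is not $u$-small at $\eta$,
  \item If $E$ is $u$-small at $\eta$, there is a system $\nu'\leq\nu$ with $[\nu']_\eta\cap E=\emptyset$ and $\|\nu'_\xi\|\geq\|\nu_\xi\|-u(\xi)$ for these $\xi$,
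  \item If $E$ is not $u$-small at $\eta$, there is a system $\nu'\leq\nu$ with $[\nu']_\eta\subseteq E$ and $\|\nu'_\xi\|>u(\xi)$ for these $\xi$.
\end{enumerate}
In both cases $\nu'$ agrees with $\nu$ at nodes which do not extend $\eta$.
\label{prune}
\end{lemma}
\begin{proof}
The first claim and (1) follow by downward induction, using subadditivity for the former.  For (2), at each $\xi\supseteq\eta$ where $E$ is small, delete the successors where it is not.  For (3), at each $\xi\supseteq\eta$ where $E$ is not small, delete the successors where it is.
\end{proof}

We begin with the large ultrafilters.  The plan is to hide an arbitrary set $b\subseteq\N$ in a tight extension so that any $D$-large minimal ultrafilter would reveal it.

\begin{lemma}
Let $D\in M$ be nonstandard and let $b\subseteq\N$.  There is a countable tight extension of $M$ containing a sequence $(B_m)_{m<e}$ of subsets of $a$, with $e$ nonstandard and $2^e\leq D$, such that the following holds.  For every $D$-large minimal ultrafilter $\U$ on $a$ over $M$ and every standard $m$, there is an $A\in\U$ such that $A\subseteq B_m$ if $m\in b$, and $A\cap B_m=\emptyset$ if $m\not\in b$.
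\label{hide}
\end{lemma}
\begin{proof}
By overspill, choose a nonstandard $e$ so that $2^{R^e}\leq D$, where $R=R(e)$.  For $m<e$, let $\Omega_m$ be the set of coded subsets of $a$.  For $H\subseteq\Omega_m$, let $\kappa(H)$ be the least $n<e$ such that $H$ is covered by $n$ families which are not $e$-splitting, or $e$ if there is no such $n$.  This is a submeasure, and its total is $e$ by Lemma \ref{splitting}.  For standard $m$, say that $B\in\Omega_m$ is \emph{right at $x$} if $x\in B\leftrightarrow m\in b$, and \emph{wrong at $x$} otherwise.

A condition consists of a standard $k$, sets $C_m\subseteq a$ with $|C_m|\leq R^{m+1}$ for $m<k$, and a system $\nu$ such that:
\begin{itemize}
  \item All totals are nonstandard,
  \item $\nu_\eta\leq\kappa$ whenever $k\leq|\eta|<e$,
  \item If $\eta$ has level $m<k$ and is \emph{live}, meaning that it extends to an element of $[\nu]$, then at most $R$ singletons have positive $\nu_\eta$-submeasure, and $\nu_\eta(\{B\mid B\text{ is wrong at }x\})\leq 1$ for each $x\in a\setminus C_m$.
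\end{itemize}
To extend a condition we may increase $k$, keeping the old $C_m$, and shrink $[\nu]$.  We start with $k=0$ and $\nu_\eta=\kappa$.  Observe that $\nu$ may always be replaced by any $\nu'\leq\nu$ with nonstandard totals.

Let $\tau$ be the least total in a given condition, and let $h$ be a coded function on $\Omega$ with at most $\lambda$ values, where $\lambda^2\leq\tau$.  By Lemma \ref{prune}, some fiber of $h$ is not $\tau/(2\lambda)$-small at $\emptyset$, so there is an extension $\nu'$ with $h$ constant on $[\nu']$.  In particular, we can decide any set.  Given $(t_s)_{s<j}$, choose a nonstandard $d\leq j$ with $(d+2)^{2d}\leq\tau$, and make the sequence $(\min\{t_s(z),d+1\})_{s<d}$ constant, say with value $c$.  As $\N$ is strong, there is a nonstandard $d'\leq d$ such that for standard $s$, $c_s$ is standard or greater than $d'$.  Let $l_s=c_s$ if $c_s\leq d'$ and $l_s=0$ otherwise.  Then $l$ and $d'$ witness that the extension bounds $(t_s)$.

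Next we show that $k$ can be increased.  There are at most $R^k$ live nodes $\eta$ of level $k$.  For each one, $H_\eta=\{B\mid\nu_\eta(\{B\})>0\}$ satisfies $\kappa(H_\eta)\geq\|\nu_\eta\|>1$, so $H_\eta$ is $e$-splitting, with witnesses $H'_\eta$ and $C_\eta$.  Define $\nu'_\eta(H)$ to be the least size of a set $F\subseteq a\setminus C_\eta$ such that every element of $H\cap H'_\eta$ is wrong somewhere on $F$, or $e$ if there is no such $F$ of size at most $e$.  This is a submeasure with total $e$ which vanishes off $H'_\eta$.  For $x\not\in C_\eta$, taking $F=\{x\}$ shows that the sets wrong at $x$ have submeasure at most $1$.  So we obtain an extension by leaving the other nodes alone and setting $C_k=\bigcup_\eta C_\eta$.

Finally, if $m<k$ and $x\in a\setminus C_m$, we may delete the sets which are wrong at $x$ at every live node of level $m$.  So if $z=(B_m)_{m<e}$ is generic then $M(z)$ is tight, and for each standard $m$, $B_m$ is right at every $x\in a\setminus C_m$ \emph{which belongs to $M$}.

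Now let $\U$ and $m$ be given, and take a condition in the generic filter with $k>m$.  The family $H=\{w_m\mid w\in[\nu]\}$ belongs to $M$ and has size at most $R^{m+1}$.  The function $x\mapsto\{B\in H\mid x\in B\}$ has at most $D$ values, so it is not one-to-one on any element of $\U$, and must be constant on some $A\in\U$.  Since $|A|>D\geq|C_m|$, there is an $x\in A\setminus C_m$ in $M$.  As $B_m$ is right at $x$ and $B_m\in H$, it is right at every point of $A$.
\end{proof}

We turn to the rapid ultrafilters.  Here we first need a supply of sparse sets which belong to all of them at once.

\begin{lemma}
Let $\delta\in M$ be a gauge.  There is a countable tight extension $N$ of $M$ such that:
\begin{enumerate}
  \item There are a $\delta$-sparse $Z\in N$ and a gauge $\gamma\in M$ such that $A\setminus Z$ is finite for every $\gamma$-sparse $A\in M$,
  \item For every gauge $\delta'\in N$ there is a gauge $\gamma'\in M$ such that every $\gamma'$-sparse $A\in M$ is $\delta'$-sparse.
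\end{enumerate}
\label{cover}
\end{lemma}
\begin{proof}
Let $\gamma(x)=\lfloor\delta(x)^{1/3}\rfloor$ and $e=1+\max\gamma$, which is nonstandard.  Let $V_m=\gamma^{-1}(m)$, and let $\Omega_m$ consist of the subsets of $V_m$ of size at most $m^2$.  There are then only finitely many nodes at each standard level.  For $H\subseteq\Omega_m$, let $c_m(H)$ be the least size of a subset of $V_m$ contained in no element of $H$, or $m^2+1$ if there is no such subset of size at most $m^2$.  This is a submeasure with total $m^2+1$.

A condition is a system $\nu$ such that $\nu_\eta\leq c_{|\eta|}/(|\eta|+1)$ for all $\eta$, and such that for each standard $n$ there is a standard level beyond which all totals are at least $n$.  Extension is given by $\leq$.  Lemma \ref{prune}, with $u(\xi)=\|\nu_\xi\|/3$, shows that every set can be decided.  Let $N=M(z)$ be a generic extension.

To prove (1), let $Z=\bigcup_{m<e}z_m$.  This is $\delta$-sparse because $\sum_{m^3<n}m^2\leq n$.  If $A$ is $\gamma$-sparse with constant $K$ then $|A\cap V_m|\leq K(m+1)$.  So in any condition, the elements of $\Omega_m$ which do not contain $A\cap V_m$ have submeasure at most $K$.  We may delete them at every node beyond a standard level where the totals reach $2K$.  By genericity, $A\setminus Z$ is finite.

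The rest of the proof uses a fusion construction.  Suppose we are given a condition $\nu^0$, a nonstandard $j$, and a limited sequence $\lambda$.  At step $s<j$, let $m_s\leq e$ be least such that $m_s\geq\min\{s,e\}$, $m_s\geq m_{s'}$ for all $s'<s$, and $\|\nu^s_\xi\|\geq\lambda_s$ whenever $m_s\leq|\xi|<e$.  We obtain $\nu^{s+1}\leq\nu^s$ by making changes at and above each node of level $m_s$, keeping all totals at these levels at least $s+1$.  In each application the recursion is definable in $M$, and for standard $s$ the step takes conditions to conditions, so $m_s$ is standard.  The result $\nu^j$ is then a condition.  Indeed, if $n$ is standard and $|\xi|\geq m_n$, the last $s$ with $m_s\leq|\xi|$ is at least $n$, and $\|\nu^j_\xi\|=\|\nu^{s+1}_\xi\|\geq s+1$.

To bound $(t_s)_{s<j}$, we run this construction with $\lambda_s=3(s+1)$ and a parameter $d$.  At step $s$, let $u(\xi)=\|\nu^s_\xi\|/3$.  For each $\eta$ of level $m_s$, let $\theta_\eta$ be least such that $\{w\mid t_s(w)\leq\theta_\eta\}$ is not $u$-small at $\eta$.  By Lemma \ref{prune} we can arrange that, on $[\nu^{s+1}]_\eta$, we have $t_s\leq\theta_\eta$ if $\theta_\eta\leq d$, and $t_s\geq\theta_\eta$ if $\theta_\eta>d$.  Totals drop by a factor of at most $3$.  Let $l_s$ be the largest $\theta_\eta\leq d$, or $0$ if there is none.  Then on $[\nu^j]$, each $t_s$ is at most $l_s$ or greater than $d$, so we need only find a nonstandard $d$ for which $l$ is limited.

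The numbers $\theta_\eta$ which arise at standard steps of runs with standard parameters all occur at standard places in a single coded sequence.  Since $\N$ is strong, there is a nonstandard $d^*$ such that each of them is standard or greater than $d^*$.  We claim that for each standard $s$, the run with parameter $d^*$ agrees before step $s$ with the runs for all sufficiently large standard $d$.  If this holds for $s$ then these runs produce the same finitely many $\theta_\eta$ at step $s$.  Each is standard or greater than $d^*$, so the tests $\theta_\eta\leq d$ and $\theta_\eta\leq d^*$ agree for large standard $d$, and the claim holds for $s+1$.  This also shows that $l_s$ is standard in the run with parameter $d^*$.  Therefore $N$ is tight.

To prepare for (2), let $l$ be limited and let $(L_s)_{s<j}$ be a coded sequence of functions on $\Omega$, of nonstandard length, with $L_s(w)\subseteq a$ and $|L_s(w)|\leq l_s$ for all $w$.  We run the fusion construction with $\lambda_s=(2(s+1)^5)^{l_s+1}$.  At step $s$, fix $\eta$ of level $m_s$, and for $\xi\supseteq\eta$ of level less than $e$ let
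\[\rho(\xi)=\lfloor\|\nu^s_\xi\|^{1/(l_s+1)}\rfloor\geq 2(s+1)^5.\]
We build a set $C_\eta$ one point at a time, decreasing the system as we go.  When $C_\eta$ has $i$ points, the current system $\nu$ will satisfy $\|\nu_\xi\|\geq\rho(\xi)^{l_s+1-i}$ for these $\xi$, and $C_\eta\subseteq L_s(w)$ for all $w\in[\nu]_\eta$.  In particular $i\leq l_s$.  If there is an $x\not\in C_\eta$ such that $\{w\mid x\in L_s(w)\}$ is not $\rho^{l_s-i}$-small at $\eta$, we add $x$ to $C_\eta$ and apply Lemma \ref{prune}(3).  When there is no such $x$, we divide each $\nu_\xi$ by $\rho(\xi)^{l_s-i}(s+1)^4$ and stop.  The totals are now at least $\rho(\xi)/(s+1)^4$, so the requirements of the fusion are met.

Let $C_s$ be the union of the sets $C_\eta$ from step $s$, which is finite when $s$ is standard.  For any condition extending $\nu^j$ and any $x\not\in C_s$, the set $\{w\mid x\in L_s(w)\}$ is $(s+1)^{-4}$-small at every node of level $m_s$.  Define a gauge by letting $\gamma'(x)$ be the least $s<j$ with $x\in C_s$, or $j$ if there is none.

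Suppose $A\in M$ is $\gamma'$-sparse with constant $K$, and $\nu\leq\nu^j$ is a condition.  The set $F_s=\{x\in A\mid\gamma'(x)=s+1\}$ is disjoint from $C_s$ and has size at most $K(s+2)$.  Choose a standard $s_0$ so that $K(s+2)\leq(s+1)^2$ for $s\geq s_0$, and so that all totals of $\nu$ from level $s_0$ on are at least $4$.  For $s_0\leq s<j$, the set $\{w\mid L_s(w)\cap F_s\neq\emptyset\}$ is $u_s$-small at $\emptyset$, where $u_s$ is $0$ below level $m_s$ and $(s+1)^{-2}$ from there on.  The union of these sets is therefore $u$-small at $\emptyset$, where $u$ is $0$ below level $s_0$ and $2$ from there on, and Lemma \ref{prune}(2) gives a condition avoiding it.  By genericity, for each $(L_s)_{s<j}$ as above there is a gauge $\gamma'\leq j$ in $M$ such that:
\begin{itemize}
  \item[$(*)$] For each $\gamma'$-sparse $A\in M$ there is a standard $s_0$ such that whenever $s_0\leq s<j$, no $x\in A$ with $\gamma'(x)=s+1$ belongs to $L_s(z)$.
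\end{itemize}

Now let $\delta'\in N$ be a gauge.  By Lemma \ref{tight} and overspill, there are a limited $l\in M$ and a nonstandard $j\in M$ such that $|\{x\mid\delta'(x)<s\}|\leq l_s$ for $s<j$.  So we may choose $(L_s)_{s<j}$ as above with $L_s(z)=\{x\mid\delta'(x)<s\}$.  Take $\gamma'$, $A$, and $s_0$ as in $(*)$.  If $n\geq s_0$, $x\in A$, and $\delta'(x)<n$, then $\gamma'(x)\leq n$, since otherwise $s=\gamma'(x)-1$ would violate $(*)$.  So $|\{x\in A\mid\delta'(x)<n\}|\leq K(n+1)$ for all $n\geq s_0$, and $A$ is $\delta'$-sparse.
\end{proof}

\begin{definition}
A coded subset $Z$ of $a$ in an extension of $M$ is \emph{absorbing over $M$} if there is a gauge $\gamma\in M$ such that $A\setminus Z$ is finite for every $\gamma$-sparse $A\in M$.
\end{definition}

The absorbing sets are closed under supersets and under removing finitely many points.  Since the minimum of two gauges is a gauge, they are also closed under finite intersections.

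\begin{lemma}
There is a countable tight extension $N$ of $M$ such that for every gauge $\delta\in N$, some $\delta$-sparse $Z\in N$ is absorbing over $M$.
\label{absorb}
\end{lemma}
\begin{proof}
Iterate Lemma \ref{cover} to obtain $M=N_0\preceq N_1\preceq\cdots$, arranging that every gauge in the union $N$ is treated at some stage.  This is possible, and $N$ is tight, by Lemma \ref{tight}.  Suppose $\delta$ is treated over $N_i$, giving $Z\in N_{i+1}$ and $\gamma\in N_i$.  Applying Lemma \ref{cover}(2) $i$ times, we find a gauge $\gamma_0\in M$ such that every $\gamma_0$-sparse $A\in M$ is $\gamma$-sparse.  Then $\gamma_0$ witnesses that $Z$ is absorbing over $M$.
\end{proof}

The third forcing adds a random array whose rows have been overwritten on absorbing sets.  Kunen \cite{kunen} used random reals to destroy selective ultrafilters, and Chodounsk\'y and Guzm\'an \cite{cg} destroyed $P$-points in a way which persists under further bounding extensions; tightness plays the same role for us.

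\begin{lemma}
There is a countable tight extension of $M$ containing a function $f:a\rightarrow a+1$ such that, for every standard $k$ and every gauge $\psi\in M$, the sets $\{x\mid f(x)\geq k\}$ and $\{x\mid f(x)<\psi(x)\}$ are absorbing over $M$.
\label{capture}
\end{lemma}
\begin{proof}
We force over the model $N$ given by Lemma \ref{absorb}.  Let $\Omega$ be the set of coded functions $y:a\times a\rightarrow 2$, and let $f_y(x)$ be the least $i$ with $y(i,x)=0$, or $a$ if there is none.  A condition consists of a standard $k$, sets $Y_0,\ldots,Y_{k-1}\in N$ which are absorbing over $M$, and a subset $E$ of
\[\{y\mid y(i,x)=1\text{ whenever }i<k\text{ and }x\in Y_i\}\]
such that $\mu(E)$ is not infinitesimal, where $\mu$ is the uniform probability measure on the displayed set.  To extend a condition we may add further sets $Y_i$ and shrink $E$.  Clearly every set can be decided.

To bound $(t_s)_{s<j}$, let $q(s,i,n)$, for $i\leq n$ and $n\geq 1$, be the least $q$ with $\mu(t_s\leq q)\geq i/n$.  Since $\N$ is strong in $N$, there is a nonstandard $d$ such that, at standard arguments, $q(s,i,n)$ is standard or greater than $d$.  For standard $s$ and $n$, taking the largest $i$ with $q(s,i,n)\leq d$ gives a standard $q$ with $\mu(q<t_s\leq d)<1/n$.  So if $l_s$ is least such that $\mu(l_s<t_s\leq d)\leq 2^{-s-2}\mu(E)$, the sequence $l$ is limited.  Removing all the sets $\{y\mid l_s<t_s(y)\leq d\}$ from $E$ leaves at least half its measure, and gives the desired condition.

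Next, let $\psi\in M$ be a gauge, and choose an absorbing $Z\in N$ which is $\psi$-sparse with constant $K$.  We have $\mu(f_y(x)\geq n)\leq 2^{k-n}$ for all $x$ and $n$.  So the probability that $f_y(x)\geq\psi(x)$ for some $x\in Z$ with $\psi(x)\geq n_0$ is at most $\sum_{n\geq n_0}K(n+1)2^{k-n}$.  For a large enough standard $n_0$ this is below $\mu(E)/2$.  We may therefore shrink $E$ so as to ensure that $f_y<\psi$ on all but finitely many points of $Z$.

It remains to show that $k$ can be increased.  For $S\subseteq a$, let
\[\chi_S(y)=\prod_{x\in S}(2y(k,x)-1),\qquad c(S)=\int_E\chi_S\,d\mu.\]
The $\chi_S$ are orthonormal, so $\sum_Sc(S)^2\leq 1$.  For any $Y\subseteq a$, the function $\sum_{S\subseteq Y}\chi_S$ equals $2^{|Y|}$ when $y(k,x)=1$ for all $x\in Y$, and $0$ otherwise.  So the conditional probability of $E$ given this event is $\sum_{S\subseteq Y}c(S)$.

Let $C_n$ be the union of all $S$ with $|S|\leq n^2$ and $|c(S)|>4^{-n^2}$, so $|C_n|\leq n^216^{n^2}$.  Define a gauge by letting $\delta(x)$ be the least $n<a$ with $x\in C_n$, or $a$ if there is none.  Choose an absorbing $Z\in N$ which is $\delta$-sparse with constant $K$, and a standard $n_0$ such that $K(n+2)\leq n^2$ for $n\geq n_0$ and $\sum_{n\geq n_0}2^{-n^2}<\mu(E)/2$.  Set $Y_k=\{x\in Z\mid\delta(x)>n_0\}$.

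Consider the nonempty $S\subseteq Y_k$ on which the maximum of $\delta$ is $n+1$, where necessarily $n\geq n_0$.  They are all contained in one set of size at most $K(n+2)\leq n^2$, so there are at most $2^{n^2}$ of them.  None is contained in $C_n$, so each has $|c(S)|\leq 4^{-n^2}$.  Therefore
\[\sum_{S\subseteq Y_k}c(S)\geq\mu(E)-\sum_{n\geq n_0}2^{-n^2}>\mu(E)/2,\]
and we obtain a condition by adding $Y_k$ and restricting $E$ accordingly.

Let $y$ be generic and $f=f_y$.  Then $N(y)$ is tight over $N$, and so over $M$.  Each set $\{x\mid f(x)<\psi(x)\}$ is absorbing by genericity, and $\{x\mid f(x)\geq k\}$ contains $\bigcap_{i<k}Y_i$.
\end{proof}

\begin{theorem}
Every countable model of \PA{}, standard or not, has an elementary extension $M^*$ of cardinality $\aleph_1$ such that:
\begin{enumerate}
  \item There is no minimal ultrafilter over $M^*$, and
  \item $M^*$ has no minimal cofinal extension.
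\end{enumerate}
\label{main}
\end{theorem}
\begin{proof}
First extend the given model to a countable nonstandard $M_0$ in which $\N$ is strong.  (If $K$ is an $\aleph_1$-saturated extension then $\N$ is strong in $K$, and we may take a countable elementary substructure of $(K,\N)$.)  Fix an infinite $b\subseteq\N$ whose increasing enumeration is not bounded by any limited sequence of $M_0$.  By Lemma \ref{tight}(2), no coded set in a tight extension of $M_0$ has standard part $b$.

Choose pairwise disjoint stationary sets $S_a,S_{a,D}\subseteq\omega_1$, indexed by the nonstandard $a,D\in M_0$, which cover $\omega_1$.  We build a continuous elementary chain $(M_\alpha)_{\alpha<\omega_1}$ of countable models.  If $\alpha\in S_{a,D}$ we obtain $M_{\alpha+1}$ by applying Lemma \ref{hide} to $M_\alpha$, $a$, $D$, and $b$.  If $\alpha\in S_a$ we apply Lemma \ref{capture} to $M_\alpha$ and $a$.  By Lemma \ref{tight}, $\N$ remains strong at every stage, and the union $M^*$ is a tight extension of $M_0$.

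Let $\U$ be a minimal ultrafilter on $a$ over $M^*$.  Since $M_0$ is cofinal, we may increase $a$ and assume $a\in M_0$.

Suppose first that $\U$ is $D$-large for a nonstandard $D$.  Decreasing $D$, we may assume $D\in M_0$.  The set of $\alpha$ such that $\U\cap M_\alpha$ is minimal over $M_\alpha$ contains a club, so there is such an $\alpha$ in $S_{a,D}$.  The sequence $(B_m)_{m<e}$ added at this stage satisfies $B_m\in\U\leftrightarrow m\in b$ for all standard $m$.  The function $x\mapsto\{m<e\mid x\in B_m\}$ has at most $D$ values, so it is constant on an element of $\U$.  Its value there is a coded set with standard part $b$, which is impossible.

By Lemma \ref{dichotomy}, $\U$ is therefore rapid.  The set of $\alpha$ such that $\U\cap M_\alpha$ is rapid over $M_\alpha$ contains a club, so there is such an $\alpha$ in $S_a$.  As $\U$ is non-principal, it contains every set which is absorbing over $M_\alpha$.  So the function $f$ added at this stage satisfies
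\[\{x\mid k\leq f(x)<\psi(x)\}\in\U\tag{$\dagger$}\]
for every standard $k$ and every gauge $\psi\in M_0$.  Using constant gauges and Lemma \ref{tight}(1), we see that $\{x\mid f(x)<d\}\in\U$ for every nonstandard $d\in M^*$.  Thus $f$ is not constant, with either a standard or a nonstandard value, on any element of $\U$.  So $f$ is one-to-one on some $T\in\U$.

The image of $\U$ under $f$ is non-principal, and contains the set of points below $d$ for each nonstandard $d$.  It is also minimal, because if $g\circ f$ is constant or one-to-one on $A$ then $g$ is constant or one-to-one on $f[A]$.  The previous two paragraphs apply to any minimal ultrafilter.  So, after replacing $\U$ by this image and repeating them, we may assume that we have $f$ and $T$ as above and also that $\{x\mid x<d\}\in\U$ for every nonstandard $d$.

For $k\leq a$, let $t_k$ be the $x\in T$ with $f(x)=k$, or $0$ if there is none.  By tightness and overspill, there are a limited $l\in M_0$ and nonstandard $d,j\in M_0$ such that for all $k<j$, either $t_k\leq l_k$ or $t_k>d$.  Let $\psi(x)$ be the least $k<j$ with $x\leq l_k$, or $j$ if there is none.  This is a gauge in $M_0$.  Suppose $x\in T$ and $x<d$, and let $k=f(x)$.  If $k<j$ then $x=t_k\leq l_k$, so $\psi(x)\leq k$; if $k\geq j$ then again $\psi(x)\leq k$.  So $\psi\leq f$ on an element of $\U$, contradicting $(\dagger)$.

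This proves (1), and (2) follows by Lemma \ref{reduction}.  Finally, $M^*$ has cardinality at most $\aleph_1$, and it is uncountable by (2) and the theorem of Blass.
\end{proof}

\section{Excluding Other Extensions}
A minimal extension is one for which the lattice of intermediate elementary substructures has two elements, and one may ask what happens for other finite lattices.  Over $M^*$, none of them is realized by a proper cofinal extension.  In fact:

\begin{theorem}
If $N$ is an elementary extension of $M^*$ and there are only finitely many $K$ with $M^*\preceq K\preceq N$, then $N$ is an end extension of $M^*$.
\end{theorem}
\begin{proof}
By Gaifman's splitting theorem (see \cite{ks}), the downward closure of $M^*$ in $N$ is an elementary substructure of $N$.  If it were different from $M^*$ then, by finiteness, it would contain a minimal cofinal extension of $M^*$.
\end{proof}

In particular, the lattice $\mathbf{M}_3$ is realized over every countable nonstandard model, but never by an end extension \cite[Chapter 4]{ks}, so it is not realized over $M^*$ at all.

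We also recover the theorem of Shelah \cite{shelah} mentioned in the introduction.  Since $\N$ is strong in $M^*$, the standard system $\mathfrak{X}$ of $M^*$ is arithmetically closed \cite{kp}.  Suppose $\mathfrak{V}$ were a non-principal ultrafilter on $\mathfrak{X}$ making every function coded in $\mathfrak{X}$ constant or one-to-one on one of its elements.  Fix a nonstandard $a$.  For any coded function $g$ on $a$, the function $n\mapsto\min\{m\mid g(m)=g(n)\}$ on $\N$ is coded in $\mathfrak{X}$.  Applying the assumption to it and using overspill, we would find that $\{A\subseteq a\mid A\cap\N\in\mathfrak{V}\}$ is a minimal ultrafilter over $M^*$.

The same observation shows that if there is a selective ultrafilter then every model with standard system $\mathcal{P}(\N)$ carries a minimal ultrafilter.  We do not know whether this is the only obstruction.

\begin{question}
Is it consistent that some model with standard system $\mathcal{P}(\N)$ has no minimal cofinal extension?
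\end{question}

Our construction depends on the intermediate models being countable, and on the nonstandard part of $M_0$ remaining coinitial in that of $M^*$.  It would be interesting to know whether either restriction can be removed.

\begin{question}
Is there a model with no minimal cofinal extension in every uncountable cardinality?  Is there one whose nonstandard part has uncountable coinitiality?
\end{question}

\end{document}
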